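# A short proof of the minimax rate for variance function estimation with random design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Gao, Witten and Han determined the minimax rate for estimating a β-Hölder variance function in random-design regression with an α-Hölder mean. We give a short, complete proof of their theorem, for all α, β > 0 and for both pointwise and integrated risk. All the lower bounds follow from one second-moment computation. The upper bound, for their own estimator, follows from an algebraic identity and an elementary count. The lower bounds hold for every fixed admissible design with Gaussian errors. The same argument proves their conjecture on constant variance under the uniform design.

## 1. The theorem

We observe $n\ge2$ independent copies $(X_i,Y_i)$ of

$$Y=f(X)+V(X)^{1/2}\varepsilon .$$

The assumptions are those of [1].

**Functions.** Fix an interval $I$, possibly unbounded. The class $\Lambda_s(R)$ consists of the functions on $I$ whose derivatives of orders $0,\dots,k=\lceil s\rceil-1$ are bounded by $R$, and whose $k$th derivative is $(s-k)$-Hölder with constant $R$. Let $\mathcal H$ be the set of pairs $(f,V)\in\Lambda_\alpha(C_F)\times\Lambda_\beta(C_V)$ with $V\ge0$.

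**Errors.** The error $\varepsilon$ is independent of $X$, with $E\varepsilon=0$, $E\varepsilon^2=1$ and $E\varepsilon^4\le C_\varepsilon$. As in the proofs of [1], Gaussian errors are allowed, that is, $C_\varepsilon\ge3$.

**Designs.** The law $P_X$ of $X$ is *admissible* if it has support $S\subset I$ and a density $p\le C_0$, with $p\ge c_0$ on $S$, and if $\{u\in[-1,1]:x+tu\in S\}$ has measure at least $c_0$ for all $x\in S$ and $0<t<\delta_0$. We use only the consequences

$$p\le C_0,\qquad P_X([x-t,x+t])\ge c_0^2t\quad(x\in S,\ 0<t<\delta_0).\tag{1}$$

Put

$$r=\max\left\{n^{-\frac{4\alpha\beta}{4\alpha\beta+2\alpha+\beta}},\ n^{-\frac{\beta}{2\beta+1}}\right\}.$$

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on the fixed model parameters and, in upper bounds, on the kernel $K$ and exponent $\kappa$ of the estimator.

**Theorem 1.** *Let $\alpha,\beta>0$.*

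*(a) The estimator $\hat V$ of [1], recalled in (7), satisfies*

$$\sup_{x\in S}E(\hat V(x)-V(x))^2\le Cr^2,\qquad E\int(\hat V-V)^2dP_X\le Cr^2$$

*for all $(f,V)\in\mathcal H$, all error laws as above and all admissible designs.*

*(b) Fix any admissible design and any $x\in S$, and let $\varepsilon\sim\mathcal N(0,1)$. Every estimator $\tilde V$, even one that knows the design law, satisfies*

$$\sup_{\mathcal H}E(\tilde V(x)-V(x))^2\ge cr^2,\qquad \sup_{\mathcal H}E\int(\tilde V-V)^2dP_X\ge cr^2 .$$

*Hence both minimax risks have order*

$$r^2=n^{-\frac{8\alpha\beta}{4\alpha\beta+2\alpha+\beta}}\vee n^{-\frac{2\beta}{2\beta+1}}.$$

## 2. Previous work and what is new

Wang, Brown, Cai and Levine [2] found the rate $n^{-4\alpha}\vee n^{-2\beta/(2\beta+1)}$ for equispaced design. The random-design rate is due to Shen, Gao, Witten and Han [1, Theorems 3–5]. I know of no other proof of their theorem.

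Their lower bound uses a design with holes that depends on $n$. It conditions on the covariates and passes through an auxiliary Gaussian prior. It then needs a total variation bound for Gaussian vectors, a limit theorem for the maximum of a sparse multinomial, and multivariate Hermite estimates for clusters of observations. Integrated risk takes a further argument, with a Varshamov–Gilbert packing and conditional versions of several information inequalities. The case of a smooth mean is referred to [3]. Their upper bound uses the Giné–Latała–Zinn exponential inequality for U-statistics.

Later work treats neighbouring models:

- For constant conditional variance, Aronow and Lopatto [4] obtain the exact rate for $\alpha\le1$ in every dimension, and the minimax exponent for $\alpha>1$, with design densities bounded away from zero. See also the upper bounds of [5]. The error laws in [4] vary with $x$, and the authors note that their lower bound does not cover errors independent of $X$.
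- For conditional treatment effects, the pointwise lower bound of [6] was extended to uniform design by Hou and Li [7] and to global losses by Liu and Neykov [8]. These lower bounds use binary outcomes.

**What is new.**

1. *One inequality gives all the lower bounds.* We integrate over the covariates instead of conditioning on them, so clusters never arise. The resulting Lemma 1, with a two-line testing argument, covers both losses, both regimes and constant variance. None of the tools listed above is needed.
2. *The upper bound needs no exponential inequality.* One count, Lemma 3, controls both the noise and the random Gram matrix.
3. *The conclusion is stronger.* Theorem 1(b) holds for each fixed design, whereas [1] bounds the supremum over designs. Theorem 2 below proves the conjecture in [1, Remark 3].

**Borrowed ideas.** Hiding variance in a bounded random mean with Gaussian moments comes from [2], and its localization from [1]. Overlapping weights whose squares sum to one appear in [4]. Computing a second moment with two copies of the prior is Ingster's method [9]. Comparing many mixtures with one baseline in $\chi^2$ is also the strategy of [8]. Indexing moments by graphs is a standard device.

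**Results quoted.** We use two classical facts.

*Mehler's formula* [10]. Let $\varphi$ be the standard normal density and $H_0=1,H_1,\dots$ its orthonormal polynomials. For $|t|<1$,

$$M_t(z,y):=\frac1{\sqrt{1-t^2}}\exp\left(\frac{2tzy-t^2(z^2+y^2)}{2(1-t^2)}\right)=\sum_{k\ge0}t^kH_k(z)H_k(y).\tag{2}$$

*The bounded differences inequality* (McDiarmid; see [11, §6.1]). If $F$ is a function of finitely many independent variables, and changing the $j$th changes $F$ by at most $b_j$, then

$$\log Ee^F\le EF+\tfrac18\sum_jb_j^2.\tag{3}$$

## 3. Two scales

The number $r\le1$ is the smallest positive number satisfying both $nr^{2+1/\beta}\ge1$ and $n^2r^{2+1/\beta+1/(2\alpha)}\ge1$. Put

$$h=r^{1/\beta},\qquad\delta=\frac1{n^2hr^2}.$$

Then

$$n^2h\delta=r^{-2},\qquad\delta\le\frac1n\le hr^2,\qquad\delta^{2\alpha}\le r.\tag{4}$$

In the *smooth case* $\alpha\ge\beta/(4\beta+2)$, we have $nhr^2=1$. In the remaining *rough case*, we have $\delta^{2\alpha}=r$ and $\alpha<1/4$.

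## 4. The lower bound

Fix a design with density $p\le C_0$, and let the errors be standard normal. Let $P_0$ be the law of the sample when $f=0$ and $V=1$. We lower the variance by a function $v$ and hide the loss in a random mean $\sqrt v\,Z$.

### 4.1 The random mean

Fix an integer $N\ge2$, depending only on $\alpha$ and $\beta$, such that $nr^N\le1$ for all $n$.

Gauss quadrature provides a bounded random variable $\xi$ with the same first $N$ moments as $\mathcal N(0,1)$. Here is the usual construction. On the polynomials of degree at most $N$ in $L^2(\varphi)$, let $A$ be multiplication by $y$ followed by orthogonal projection. This operator is symmetric, so it has an orthonormal eigenbasis $\pi_i$ with real eigenvalues $z_i$. For $0\le k\le N$ we have $A^k1=y^k$, so

$$\int y^k\varphi(y)\,dy=\langle A^k1,1\rangle=\sum_i\langle1,\pi_i\rangle^2z_i^k .$$

Let $\xi$ put mass $\langle1,\pi_i\rangle^2$ at $z_i$.

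Take independent copies $(\xi_j)_{j\in\mathbb Z}$ of $\xi$ and define

$$Z\big((j+u)\delta\big)=\xi_j\cos\frac{\pi u}2+\xi_{j+1}\sin\frac{\pi u}2,\qquad j\in\mathbb Z,\ 0\le u\le1 .$$

Then $|Z|\le C$, and $Z$ is Lipschitz with constant $C/\delta$. If the $\xi_j$ were standard normal, each $Z(x)$ would be standard normal. So each $Z(x)$ has the first $N$ moments of $\mathcal N(0,1)$, and

$$EH_k(Z(x))=0\qquad(1\le k\le N).\tag{5}$$

### 4.2 The key inequality

**Lemma 1.** *Let $v:\mathbb R\to[0,1/2]$ be measurable. Let $L$ be the density, relative to $P_0$, of the law of the sample under $f=\sqrt v\,Z$ and $V=1-v$, averaged over $Z$. Then*

$$\log E_0L^2\le Cn\int v^NdP_X+Cn^2\delta\int v^2dP_X .$$

*If $Z$ is replaced by $0$, then $\log E_0L^2\le n\int v^2dP_X$.*

*Proof.* The function $y\mapsto M_s(z,y)\varphi(y)$ is the density of $sz+\sqrt{1-s^2}\,\varepsilon$. Therefore

$$L=E_Z\prod_{i=1}^nM_{\sqrt{v(X_i)}}(Z(X_i),Y_i).$$

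Two independent steps $z\mapsto sz+\sqrt{1-s^2}\,\varepsilon$ make one such step with parameter $s^2$. Since $M_s$ is symmetric, this says that

$$\int M_s(z,y)M_s(z',y)\varphi(y)\,dy=M_{s^2}(z,z').$$

Let $Z'$ be an independent copy of $Z$, built from $(\xi_j')$. By Fubini's theorem and $0\le1+T\le e^T$,

$$E_0L^2=E(1+T)^n\le Ee^{nT},\qquad\text{where } T=\int\Big[M_{v(x)}(Z(x),Z'(x))-1\Big]dP_X(x).$$

If $Z=Z'=0$, the integrand is $(1-v^2)^{-1/2}-1\le v^2$. This proves the last assertion.

For the first assertion, note that $M_t(z,z')$ is smooth on the compact set $0\le t\le1/2$, $|z|,|z'|\le C$. Taylor's theorem in $t$ and (2) give, on this set,

$$|M_t(z,z')-1|\le Ct,\qquad\Big|M_t(z,z')-1-\sum_{k=1}^{N-1}t^kH_k(z)H_k(z')\Big|\le Ct^N .$$

The second bound and (5) give $ET\le C\int v^NdP_X$.

The pair $(\xi_j,\xi_j')$ affects the integrand of $T$ only where $|x-j\delta|\le\delta$. By the first bound, changing this pair changes $T$ by at most

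$$b_j=C\int_{|x-j\delta|\le\delta}v\,dP_X .$$

Cauchy–Schwarz and $p\le C_0$ give $\sum_jb_j^2\le C\delta\int v^2dP_X$. Now apply (3) to $nT$. If infinitely many pairs are involved, apply it to the integral over $[-R,R]$ and let $R\to\infty$, using bounded convergence. ∎

### 4.3 Testing

**Lemma 2.** *Let $m\ge1$ and let $\omega$ be uniform on $\{0,1\}^m$. Given $\omega$, let the data have density $L_\omega$ relative to $P_0$, where $E_0L_\omega^2\le(7/6)^m$. Then every estimator $\hat\omega$ gets at least $m/6$ coordinates wrong in expectation.*

*Proof.* Let $d$ be the number of wrong coordinates. For fixed $\hat\omega$, the average of $2^{-d}$ over $\omega$ is $(3/4)^m$. By Jensen's inequality and Cauchy–Schwarz,

$$2^{-Ed}\le\big(E2^{-d/2}\big)^2=\Big(2^{-m}\sum_\omega E_0\big[L_\omega2^{-d/2}\big]\Big)^2\le\Big(\frac76\Big)^m\Big(\frac34\Big)^m.$$

Hence $Ed\ge m\log_2(8/7)\ge m/6$. ∎

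### 4.4 Proof of Theorem 1(b)

Fix a smooth function $\psi:\mathbb R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Let $x_1,\dots,x_m\in S$ be at mutual distance at least $2h$. For $\omega\in\{0,1\}^m$ and a constant $\gamma\in(0,1/2]$, put

$$g_\omega(x)=\sum_{a=1}^m\omega_a\,\psi\Big(\frac{x-x_a}h\Big),\qquad v_\omega=\gamma r\,g_\omega^2,\qquad V_\omega=1-v_\omega .$$

Let $f_\omega=0$ in the smooth case, and $f_\omega=\sqrt{v_\omega}\,Z=\sqrt\gamma\,\delta^\alpha g_\omega Z$ in the rough case.

*Smoothness.* Let $0<s\le1$. A function bounded by $Ct^s$ with Lipschitz constant $Ct^{s-1}$ is $s$-Hölder with constant $2C$, because $\min(1,u)\le u^s$ for $u\ge0$. In the rough case this applies to $f_\omega$ with $(t,s)=(\delta,\alpha)$, since $\delta\le h$.

Let $\ell=\lceil\beta\rceil-1$. The bumps have disjoint supports, so $|v_\omega^{(k)}|\le Ch^{\beta-k}$ for $k\le\ell+1$. The same remark applies to $v_\omega^{(\ell)}$ with $(t,s)=(h,\beta-\ell)$.

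Thus $f_\omega\in\Lambda_\alpha(C)$ and $V_\omega\in\Lambda_\beta(C)$ for every $\omega$ and every realization of $Z$. Multiplying the responses by a small constant $\sigma$ replaces $(f,V)$ by $(\sigma f,\sigma^2V)$ and multiplies minimax risks by $\sigma^4$. We may therefore assume that all these pairs lie in $\mathcal H$.

*Indistinguishability.* We have

$$\int v_\omega^2\,dP_X\le2C_0\gamma^2mhr^2,\qquad n\int v_\omega^NdP_X\le n(\gamma r)^N\le\gamma^2 .$$

Apply Lemma 1, using $n^2\delta hr^2=1$ in the rough case and $nhr^2=1$ in the smooth case. In both cases the corresponding density $L_\omega$ satisfies $\log E_0L_\omega^2\le C\gamma^2m$. Fix $\gamma$ so that $C\gamma^2\le\log(7/6)$. Then Lemma 2 applies.

*From testing to estimation.* On $I_a=[x_a-h/2,x_a+h/2]$ we have $V_\omega=1-\gamma r\omega_a$. Let $\nu_a$ be any probability measure on $I_a$. Given $\tilde V$, choose $\hat\omega_a\in\{0,1\}$ so that the constant $1-\gamma r\hat\omega_a$ is closest to $\tilde V$ in $L^2(\nu_a)$. If $\hat\omega_a\ne\omega_a$, the triangle inequality gives $\|\tilde V-V_\omega\|_{L^2(\nu_a)}\ge\gamma r/2$. Averaging over $\omega$, $Z$ and the data, Lemma 2 yields

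$$E\sum_{a=1}^m\int(\tilde V-V_\omega)^2d\nu_a\ge\frac{m\gamma^2r^2}{24}.\tag{6}$$

A maximum risk is at least an average risk, so it remains to choose the $x_a$ and $\nu_a$.

For pointwise risk, take $m=1$, $x_1=x$, and $\nu_1$ the point mass at $x$.

For integrated risk, take a maximal $2h$-separated subset of $S$, and let $\nu_a=P_X(\cdot\mid I_a)$. The $I_a$ are disjoint, and $P_X(I_a)\ge ch$ by (1) and $h\le1$. In particular $m$ is finite. By maximality the intervals $[x_a-2h,x_a+2h]$ cover $S$, so $4C_0mh\ge1$. Then (6) gives

$$E\int(\tilde V-V_\omega)^2dP_X\ge ch\cdot\frac{m\gamma^2r^2}{24}\ge cr^2.\qquad∎$$

## 5. The upper bound

Fix $x\in S$. Let $K$ be a symmetric density supported on $[-1,1]$ and bounded above and away from zero there. For an unordered pair $e=\{i,j\}$ of distinct indices, put

$$D_e=\frac{(Y_i-Y_j)^2}2,\qquad U_e=\frac{(X_i+X_j)/2-x}h,\qquad W_e=K\Big(\frac{X_i-X_j}\delta\Big)K(U_e).$$

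Let $\ell=\lceil\beta\rceil-1$, $q(u)=(1,u,\dots,u^\ell/\ell!)^\top$ and $q_e=q(U_e)$. Write

$$\mathbb U[G_e]=\frac1{\binom n2h\delta}\sum_eG_e .$$

The estimator of [1] is a regularized local polynomial fit to the $D_e$:

$$\hat V(x)=\frac{q(0)^\top\operatorname{adj}(\hat B)\,\mathbb U[W_eq_eD_e]}{\det\hat B+\tau},\qquad\hat B=\mathbb U[W_eq_eq_e^\top].\tag{7}$$

Here $\operatorname{adj}$ is the adjugate, and $\tau=n^{-\kappa}$ for a fixed $\kappa\ge1$. Changing $\delta$, $h$ and $\tau$ by constant factors, as [1] allows, affects only the constants below. Write $\mathbf X=(X_1,\dots,X_n)$.

### 5.1 Two lemmas

**Lemma 3.** *Let $G_{\{i,j\}}$ be a symmetric real function of observations $i$ and $j$. Let $k\ge1$ be an integer, and suppose that $E(G_e^{2k}\mid\mathbf X)\le(CW_e)^{2k}$. Then*

$$E\big(\mathbb U[G_e]-E\,\mathbb U[G_e]\big)^{2k}\le C_kr^{2k}.$$

*Proof.* Put $J_e=W_e+h\delta$. Since $p\le C_0$,

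$$J_e\le C,\qquad E(J_{\{i,j\}}\mid X_i)\le C\delta,\qquad EJ_e\le Ch\delta .$$

As $|EG_e|\le Ch\delta$, the variable $\bar G_e=G_e-EG_e$ has conditional $L^{2k}$ norm at most $CJ_e$.

Expand $E(\sum_e\bar G_e)^{2k}$. By Hölder's inequality given $\mathbf X$, the term indexed by $e_1,\dots,e_{2k}$ has absolute value at most $C_kE\prod_aJ_{e_a}$.

Regard $e_1,\dots,e_{2k}$ as the edges of a multigraph with $s$ vertices and $t$ components. If some edge shares no vertex with the other $2k-1$, the term is zero by independence. So we may assume $t\le k$.

Keep a spanning forest and bound the other factors $J_e$ by $C$. Integrate out leaves one at a time until each tree is a single edge. This bounds the term by $C_k\delta^{s-2t}(h\delta)^t$.

At most $C_kn^s$ terms have given values of $s$ and $t$. By (4), they contribute at most

$$C_k(n\delta)^{s-2t}(n^2h\delta)^t\le C_kr^{-2k}.$$

Sum over $t\le k$ and $2t\le s\le4k$, and divide by $\big(\binom n2h\delta\big)^{2k}\ge(4r^2)^{-2k}$. ∎

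**Lemma 4.** *If $\delta\le h<\delta_0$, the least eigenvalue of $B=E\hat B$ is at least a constant $\lambda>0$.*

*Proof.* We have $B=\int qq^\top d\mu$, where $\mu$ is the measure on $[-1,1]$ given by

$$\mu(A)=\frac{E[W_e\mathbf 1\{U_e\in A\}]}{h\delta}.$$

Since $p\le C_0$, the density of $\mu$ is at most $C$. Its mass is at least $c$. Indeed, $W_e\ge c$ when $|X_i-x|\le h/2$ and $|X_j-X_i|\le\delta$, and this event has probability at least $c_0^4h\delta/2$ by (1).

Choose a constant $\eta>0$ so that any $\ell$ intervals of length $2\eta$ together carry at most half the mass of $\mu$. Let $|a|=1$ and $Q=a^\top q$. At least half the mass lies on points $u$ at distance at least $\eta$ from every complex root $z$ of $Q$. For such $u$ and every $w\in[-1,1]$,

$$|w-z|\le|u-z|+2\le(1+2/\eta)|u-z|.$$

Multiplying over the roots gives

$$|Q(u)|\ge(1+2/\eta)^{-\ell}\max_{[-1,1]}|Q|\ge c,$$

where the last step uses the equivalence of norms on polynomials of degree at most $\ell$. Hence $a^\top Ba=\int Q^2d\mu\ge c$. ∎

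### 5.2 Proof of Theorem 1(a)

Let $\theta=(h^kV^{(k)}(x))_{0\le k\le\ell}$, so that $|\theta|\le C$, and let

$$\Delta=\mathbb U\big[W_eq_e(D_e-q_e^\top\theta)\big].$$

Substituting $\mathbb U[W_eq_eD_e]=\hat B\theta+\Delta$ into (7) gives the identity

$$\hat V(x)-V(x)=\frac{q(0)^\top\operatorname{adj}(\hat B)\Delta-\tau V(x)}{\det\hat B+\tau}.\tag{8}$$

When $W_e\ne0$, the Hölder conditions and Taylor's theorem give

$$\begin{aligned}E(D_e\mid\mathbf X)&=\tfrac12(f(X_i)-f(X_j))^2+\tfrac12(V(X_i)+V(X_j))\\&=q_e^\top\theta+O\big(\delta^{2(\alpha\wedge1)}+\delta^{\beta\wedge1}+h^\beta\big).\end{aligned}$$

The error is $O(r)$ by (4), so $|E\Delta|\le Cr$. The fourth-moment assumption gives $E(D_e^2\mid\mathbf X)\le C$. Apply Lemma 3 to the entries of $\Delta$ with $k=1$, and to the entries of $\hat B$ with arbitrary $k$:

$$E|\Delta|^2\le Cr^2,\qquad E\|\hat B-B\|^{2k}\le C_kr^{2k}.\tag{9}$$

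We also need a crude bound. The matrix $\hat B$ is positive semidefinite. Since $1/(h\delta)\le n^2$, we always have $\|\hat B\|\le Cn^2$ and $E(|\Delta|^2\mid\mathbf X)\le Cn^4$. So (8) gives

$$E\big[(\hat V(x)-V(x))^2\mid\mathbf X\big]\le Cn^{4\ell+4+2\kappa}.\tag{10}$$

This settles bounded $n$, so we may assume that Lemma 4 applies.

The event $\Omega=\{\|\hat B-B\|\le\lambda/2\}$ depends only on $\mathbf X$. On $\Omega$, the eigenvalues of $\hat B$ are at least $\lambda/2$, so (8) gives $|\hat V(x)-V(x)|\le C(|\Delta|+\tau)$. By (9) and Markov's inequality, $P(\Omega^c)\le C_kr^{2k}$. Using $\tau\le r$, and (10) off $\Omega$, we get

$$E(\hat V(x)-V(x))^2\le Cr^2+C_kn^{4\ell+4+2\kappa}r^{2k}.$$

Since $r$ is a fixed negative power of $n$, a large fixed $k$ makes the right side at most $Cr^2$. The bound is uniform in $x\in S$. Integrating it against $P_X$ completes the proof. ∎

## 6. Constant variance and the uniform design

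The same argument recovers [1, Theorems 1 and 2], again with a lower bound for each design.

**Theorem 2.** *Let $V\equiv\sigma^2\le C_\sigma$ and $f\in\Lambda_\alpha(C_F)$, and put $r=n^{-4\alpha/(4\alpha+1)}\vee n^{-1/2}$.*

*(a) One estimator of $\sigma^2$ has mean squared error at most $Cr^2$ for all error laws of Section 1 and all designs on $I$ with $p\le C_0$ and $P(|X_1-X_2|\le t)\ge c_0^2t$ for $0<t<\delta_0$.*

*(b) For each design on $I$ with $p\le C_0$, and Gaussian errors, the minimax mean squared error is at least $cr^2$.*

The design condition in (a) follows from the one imposed in [1, Section 2].

*Proof.* Set $1/\beta=0$ in Section 3. Then $h=1$, (4) still holds, and the smooth case is $\alpha\ge1/4$.

For (b), follow Section 4.4 with $m=1$ and $g_\omega\equiv\omega$. Each $V_\omega$ is constant, and the pointwise argument uses no property of the design except $p\le C_0$.

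For (a), take $W_e=K((X_i-X_j)/\delta)$, $\hat B=\mathbb U[W_e]$ and $\hat\sigma^2=\mathbb U[W_eD_e]/\hat B$, with $0/0=0$. Put $\Delta=\mathbb U[W_e(D_e-\sigma^2)]$. Lemma 3 and (9) hold with the same proofs, and $B=E\hat B\ge c$ by hypothesis.

On $\{\hat B\ge B/2\}$ we have $|\hat\sigma^2-\sigma^2|\le C|\Delta|$. The complement depends only on $\mathbf X$ and has probability at most $Cr^2$. There we use $E(\hat\sigma^4\mid\mathbf X)\le C$, which holds because $\hat\sigma^2$ is zero or a weighted average of the $D_e$ with weights determined by $\mathbf X$. ∎

In particular, under the uniform design on $[0,1]$ the minimax rate for $\sigma^2$ is $n^{-8\alpha/(4\alpha+1)}\vee n^{-1}$, as conjectured in [1, Remark 3].
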